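# A short proof that the bifurcation current can have no bounded potential at a puncture

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeMarco and Okuyama showed that in every degree $d\ge2$ there is a meromorphic family of rational maps over the punctured disk whose bifurcation current has no bounded potential near the puncture. We give a short proof using one explicit family, $\lambda z+z^{1-d}+1/t$, with the same $\lambda$ for all $d$. The estimates use only that the measure of maximal entropy is balanced and has continuous potentials.

## 1. Introduction

For a rational map $f$ of degree $d\ge2$, let $L(f)$ be the Lyapunov exponent of its measure of maximal entropy. For a holomorphic family $(f_t)$ over $\mathbb D^*=\{0<|t|<1\}$, the function $t\mapsto L(f_t)$ is continuous and subharmonic, and the *bifurcation current* is $T_{\rm bif}=\frac1{2\pi}\Delta L(f_t)$ [D1, D2]. A *potential* of $T_{\rm bif}$ is a function $v$ with $\frac1{2\pi}\Delta v=T_{\rm bif}$ in the sense of distributions.

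**Theorem A** (DeMarco–Okuyama [DO, Theorem 1.1]). *For every $d\ge2$ there is a holomorphic family of rational maps of degree $d$ over $\mathbb D^*$, with coefficients meromorphic on $\mathbb D$, whose bifurcation current has no bounded potential on any punctured neighborhood of $0$.*

### Previous results

For every family with meromorphic coefficients, $L(f_t)=\alpha\log|1/t|+o(\log|t|)$ for some $\alpha\geq0$ [D2, D4, F]. For polynomial families, Favre and Gauthier [FG] proved that the error term extends continuously to $0$. Theorem A disproved Favre's conjecture that this holds for all rational maps.

The only earlier proof of Theorem A that I know is the original one. It perturbs a map of degree $d-1$ and uses different constructions for $d=2$ and $d>2$, each with a Baire category argument. It relies on:

- Mañé's theorem on recurrent critical points [Ma];
- an iteration formula for degenerate maps [D3];
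- DeMarco's asymptotics for escape rates [D4];
- DeMarco's formula for $L(f)$ [D2].

For $d>2$ it also needs a ramified base change and a separate bound for the remaining critical points.

### What is new

We prove the following explicit form of Theorem A without any of these ingredients and without a case distinction.

**Theorem B.** *Let $d\ge2$. Suppose that $|\lambda|=1$, that $\lambda$ is not a root of unity, and that*
$$\inf_{n\ge1}\ d^{-n}\log|\lambda^n-1|=-\infty. \tag{$*$}$$
*Set*
$$f_t(z)=\lambda z+\frac1{z^{d-1}}+\frac1t,\qquad E(t)=L(f_t)-\log\frac1{|t|}\qquad(t\in\mathbb D^*).$$
*Then $E(t)\to-\infty$ and $E(t)=o(\log|t|)$ as $t\to0$. Consequently $T_{\rm bif}$ has no bounded potential on any punctured neighborhood of $0$.*

Condition $(*)$ is Cremer's classical condition for non-linearizability [Mi, §11]. One Liouville number satisfies it for all $d$:
$$\lambda=e^{2\pi i\theta},\qquad \theta=\sum_{k\ge1}\frac1{q_k},\qquad q_1=2,\quad q_{k+1}=2^{q_k!}.$$
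Indeed, the $q_k$ are increasing powers of $2$, so $q_k\theta$ is an integer plus a number $\varepsilon_k$ with $0<\varepsilon_k\le 2q_k2^{-q_k!}$. Since $\varepsilon_k$ is positive and tends to $0$, the number $\theta$ is irrational. Since $|\lambda^{q_k}-1|\le2\pi\varepsilon_k$ and $q!/d^q\to\infty$, condition $(*)$ holds. So Theorem B implies Theorem A, with an algebraic family.

The simplification comes from two features of the family.

1. **The parameter is additive.** The derivative $f_t'$ does not depend on $t$, so $L(f_t)$ is a sum of values of a logarithmic potential at $d$ constant points. One estimate handles all of them.
2. **The degree drops all the way to one.** In the coordinate $w=tz$ the map is $\lambda w+1+t^dw^{1-d}$. Its limit is the rotation $\lambda w+1$ in every degree, so the limiting critical orbit is an explicit geometric sum.

### Credit

The underlying mechanism is that of [DO]: a limiting orbit passes extremely close to the point where the family degenerates, and this makes one term of a series very negative. Step 1 below adapts the classical Manning–Przytycki computation for polynomials (see [P]). The series in Step 2 is the usual one for a dynamical Green function.

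For $d=2$, our family is a reparametrization of one studied by DeMarco, Wang and Ye [DWY]. They proved continuity of the potentials at the puncture when the multiplier is not too close to roots of unity. Our bound (4) is an analogue of their Lemma 3.1.

## 2. Two standard facts

The measure of maximal entropy $\mu$ of a single rational map $f$ of degree $d\ge2$ is a probability measure with the following properties. Both come directly from its construction; see [B, §1.1.2].

**(I) It is balanced.** That is, $f^*\mu=d\cdot\mu$. Explicitly, for $\varphi\in L^1(\mu)$ and with preimages counted with multiplicity,
$$d\int\varphi\,d\mu=\int\sum_{f(\xi)=w}\varphi(\xi)\,d\mu(w).$$
In particular, $\mu$ is $f$-invariant.

**(II) It has continuous potentials.** That is, $U(z)=\int\log[z,w]\,d\mu(w)$ is finite and continuous on $\mathbb P^1$, where $[z,w]=|z-w|/\sqrt{(1+|z|^2)(1+|w|^2)}$ is the chordal distance.

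Since $U(\infty)$ is finite, $\log(1+|w|^2)$ is $\mu$-integrable. The logarithmic potential
$$p(z):=\int\log|z-w|\,d\mu(w)=\tfrac12\log(1+|z|^2)+U(z)-U(\infty)$$
is therefore continuous on $\mathbb C$, and $p(z)=\log|z|+o(1)$ as $z\to\infty$.

The spherical derivative of $f$ is $|f'(z)|(1+|z|^2)/(1+|f(z)|^2)$. By invariance, we may thus compute $L(f)=\int\log|f'|\,d\mu$ with the ordinary derivative.

## 3. Proof of Theorem B

Put $c=1/t$, so that $|c|>1$, and write
$$f=f_t=\frac PQ,\qquad P(z)=\lambda z^d+cz^{d-1}+1,\qquad Q(z)=z^{d-1}.$$
As $P(0)\ne0$, the map $f$ has degree $d$. Let $\mu$ and $p$ be as in §2. We suppress their dependence on $t$.

### Step 1. The Lyapunov exponent

The preimages $\xi$ of a point $w\in\mathbb C$ are the roots of $P-wQ$, whose leading coefficient has modulus $1$. Hence $\prod_\xi|z-\xi|=|P(z)-wQ(z)|$, and (I) gives
$$d\cdot p(z)=\int\log|P(z)-wQ(z)|\,d\mu(w).$$
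This says that $p(0)=0$ and that
$$d\cdot p(z)=p(f(z))+\log|Q(z)|\qquad(z\in\mathbb C^*). \tag{1}$$

Let $\zeta_1,\dots,\zeta_d$ be the $d$-th roots of $(d-1)/\lambda$. They do not depend on $t$, and $f'(w)=\lambda w^{-d}\prod_j(w-\zeta_j)$. Integrating $\log|f'|$ and using $p(0)=0$, we get
$$L(f)=p(\zeta_1)+\dots+p(\zeta_d). \tag{2}$$

### Step 2. A series with nonpositive terms

Define
$$u(z)=p(z)-\log(|z|+|c|),\qquad \rho(z)=\frac{|P(z)|+|cQ(z)|}{(|z|+|c|)^d}.$$
Both $u$ and $\log\rho$ extend continuously to $\mathbb P^1$, with value $0$ at $\infty$. By (1), we have $d\cdot u=\log\rho+u\circ f$ on $\mathbb C^*$, and hence on $\mathbb P^1$. For each fixed $t$ the function $u$ is bounded, so iterating this identity gives
$$u(z)=\sum_{n\ge1}d^{-n}\log\rho\big(f^{n-1}(z)\big). \tag{3}$$

There is a constant $\delta>0$, independent of $c$, such that
$$\delta|c|^{-d}\le\rho\le1\qquad\text{on }\mathbb P^1. \tag{4}$$
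The upper bound follows from the binomial theorem:
$$|P|+|cQ|\le|z|^d+2|c||z|^{d-1}+1\le(|z|+|c|)^d.$$
For the lower bound,
$$|P|+|cQ|\ge\max\{|\lambda z^d+1|,|z|^{d-1}\}\ge\delta(|z|+1)^d\ge\delta|c|^{-d}(|z|+|c|)^d.$$
Here $\delta$ exists because the maximum is continuous, never vanishes, and is asymptotic to $|z|^d$ at $\infty$.

### Step 3. Letting $c\to\infty$

Fix $a\in\mathbb C^*$ and put $z_n=f^n(a)$. We have $z_1/c\to1$ and
$$\frac{z_{n+1}}c=\lambda\,\frac{z_n}c+1+\frac1{c\,z_n^{d-1}}.$$
By induction, for each fixed $n\ge1$,
$$\frac{z_n}c\ \longrightarrow\ s_n:=1+\lambda+\dots+\lambda^{n-1}=\frac{\lambda^n-1}{\lambda-1}.$$
The induction uses $s_n\ne0$, which holds because $\lambda$ is not a root of unity. It follows that
$$\rho(z_n)=\frac{|Q(z_n)|\,(|z_{n+1}|+|c|)}{(|z_n|+|c|)^d}\ \longrightarrow\ \Big(\frac{|s_n|}{|s_n|+1}\Big)^{d-1}\,\frac{|s_{n+1}|+1}{|s_n|+1}\ \in\ \big(0,\,2|s_n|\,\big], \tag{5}$$
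where the final bound uses $|s_{n+1}|\le|s_n|+1$.

By (1) and (3),
$$d\cdot p(a)=\log|c|+O(1)+S_a(c),\qquad S_a(c):=u(z_1)=\sum_{n\ge1}d^{-n}\log\rho(z_n). \tag{6}$$

*The sum tends to $-\infty$.* By (4), all its terms are nonpositive, so it is at most any one of them. By (5) and $(*)$,
$$\limsup_{c\to\infty}S_a(c)\le\inf_{n\ge1}d^{-n}\log(2|s_n|)=-\infty.$$

*The sum is $o(\log|c|)$.* Fix $N$. By (5), the first $N$ terms have finite limits. By (4), the remaining terms add up to at least $d^{-N}\log(\delta|c|^{-d})$ and at most $0$. Hence
$$\limsup_{c\to\infty}\frac{|S_a(c)|}{\log|c|}\le d^{1-N},$$
and $N$ is arbitrary.

By (2) and (6), we have $E(t)=\frac1d\sum_jS_{\zeta_j}(1/t)+O(1)$. Therefore $E(t)\to-\infty$ and $E(t)=o(\log|t|)$ as $t\to0$.

### Step 4. No potential is bounded

Suppose that $v$ is a bounded potential of $T_{\rm bif}$ on some punctured disk about $0$. Then $\Delta(E-v)=0$ there. By Weyl's lemma and the continuity of $E$, there is a harmonic function $H=E+O(1)$ on that punctured disk. Its mean over the circle $|t|=r$ has the form $A\log r+B$ with constants $A$ and $B$.

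Since $E=o(\log|t|)$, we have $A=0$. So the mean is constant, which contradicts $E\to-\infty$. This proves Theorem B, and with it Theorem A. ∎

## 4. Two complements

Neither remark is needed for the proof above.

**Marked points.** The proof also recovers the unbounded escape rates of [DO]. Let $F(x,y)=(\lambda x^d+cx^{d-1}y+y^d,\ x^{d-1}y)$, and use the norm $\|(x,y)\|=|x|+|cy|$. Then $\|F(x,y)\|/\|(x,y)\|^d=\rho(x/y)$, so (3) telescopes to $p(a)=\lim_n d^{-n}\log\|F^n(a,1)\|$. This limit does not depend on the norm.

The lift $\tilde f_t=tF$ has coefficients holomorphic on $\mathbb D$. By (6), its escape rate at $(a,1)$ is
$$p(a)+\frac{\log|t|}{d-1}=\frac{\log|t|}{d(d-1)}+\frac1dS_a(1/t)+O(1).$$
In the notation of [DO], this says that $g_{f,a}(t)=\frac1dS_a(1/t)+O(1)\to-\infty$. It holds for every constant marked point $a\in\mathbb C^*$, including the critical points $\zeta_j$.

**Other maps.** Let $h$ be any rational map of degree $d$ with $h(z)=\lambda z+O(1)$ at $\infty$, where $\lambda$ is as in Theorem B. Then the family $h+1/t$ also satisfies the conclusion of Theorem A. To see this, write $h=P_0/Q$ in lowest terms with $Q$ monic, and put $P=P_0+cQ$. The proof changes as follows.

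- In Step 1, identity (1) holds away from the poles of $h$. At a finite pole $b$, the value $p(b)=\frac1d\log|P_0(b)|$ does not depend on $c$. So (2) holds up to an additive constant, with the sum taken over the $m=\deg h'\ge1$ zeros of $h'$. These zeros are finite and are not poles of $h$.
- In Step 2, the inequalities $\max\{|P_0|,|Q|\}\le|P|+|cQ|\le|P_0|+2|cQ|$ give $\delta|c|^{-d}\le\rho\le C$, with $\delta$ and $C$ independent of $c$.
- In Step 3, take any $a\in\mathbb C$ that is not a pole of $h$. The limits (5) are unchanged, and $C$ alters the bounds on $S_a$ by $O(1)$.

Hence $L(h+1/t)-\frac md\log|1/t|$ tends to $-\infty$ and is $o(\log|t|)$, and Step 4 applies.
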